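\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\relHor}{\mathcal{R}^{\mathrm{Hor}}}

\begin{document}
\title{Horizontal Immersions in Fat Distributions by Corrugation}
\author{Claude}
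\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 58D10, 58A20}
\keywords{Horizontal immersions, fat distributions, quaternionic contact structures, $h$-principle, convex integration}

\begin{abstract}
Bhowmick and Datta proved the $C^0$-dense $h$-principle for regular horizontal immersions of an arbitrary manifold into a degree $2$ fat distribution, in the optimal range of dimensions. We give a direct proof. Finitely many explicit corrugations produce an almost horizontal map, and one application of the contraction mapping principle makes it horizontal. Neither the Nash--Gromov implicit function theorem nor the theory of flexible sheaves is needed. The argument also recovers their theorem on horizontal immersions in quaternionic contact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be a \emph{distribution} on a manifold $M$, that is, a subbundle of $TM$. A map $u:\Sigma\to M$ is \emph{horizontal} if $du$ takes its values in $\D$. When $\D$ is bracket generating, horizontal curves are plentiful. In higher dimensions the curvature form $\Omega$ of $\D$ imposes the constraint $u^*\Omega=0$, and the existence problem is harder. Gromov \cite{Gro96} singled out the \emph{$\Omega$-regular} immersions, at which the linearized equation can be solved algebraically. He obtained an $h$-principle for them under the further hypothesis of overregularity, which asks for room to add one more horizontal direction.

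A distribution is \emph{fat} if every nontrivial linear combination of the components of $\Omega$ is nondegenerate. Contact structures are the fat distributions of corank $1$. In corank $2$, Bhowmick and Datta \cite{BD} introduced the fat distributions of \emph{degree $2$} (Definition \ref{defn:degree}). These include the holomorphic contact structures, but they have no Darboux theorem; see \cite{CE,Mar}. The main theorem of \cite{BD} reaches the dimension in which there is no room for overregularity. Our purpose is to prove it more simply.

\begin{theoremX}[{\cite[Theorem A]{BD}}; Theorems \ref{thm:hDeg2} and \ref{thm:existence}]\label{thm:A}
Suppose that $\D$ is fat of degree $2$, and let $\Sigma$ be any manifold of dimension $k$. If $\rk\D\ge 4k$, the $C^0$-dense $h$-principle holds for $\Omega$-regular horizontal immersions $\Sigma\to M$. If $\rk\D\ge\max\{4k,5k-3\}$, such immersions are $C^0$-dense among all maps $\Sigma\to M$.
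\end{theoremX}

With one cutoff function added, the same construction gives the other theorem of \cite{BD} on horizontal immersions.

\begin{theoremX}[{\cite[Theorem C]{BD}}; Theorems \ref{thm:hQuat} and \ref{thm:existence}]\label{thm:B}
For a quaternionic contact structure $\D$, every horizontal immersion is $\Omega$-regular, and both assertions of Theorem \ref{thm:A} hold with $4k+4$ in place of $4k$.
\end{theoremX}

The only earlier proof of Theorem \ref{thm:A} that we know is the one in \cite{BD}; see also the thesis \cite{Bho}. It uses the Nash--Gromov implicit function theorem to get microflexibility, a local $h$-principle and the solution of a Cauchy problem. This requires lifting formal solutions to jets of higher order. The problem is then extended to isocontact immersions of $J^1(\Sigma,\R)$, where Gromov's theorems on flexible sheaves apply, and the proof ends with an induction over cells. None of these steps occurs below. In particular, we neither use nor reprove the theorems of \cite{BD} on isocontact immersions. The only analytic results we quote are the classical elliptic ones in Theorem \ref{thm:elliptic}.

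The idea is as follows. In degree $2$ the curvature is a complex symplectic form. A formal solution $F:T\Sigma\to f^*\D$ therefore lies in an isotropic bundle $E$ of twice its rank, namely its complex span. For maps $T\Sigma\to E$ the curvature constraint is automatic, and what remains is the open condition of being totally real. We construct a bounded section $q$ of $E$ that oscillates at wavelength $\eps^6$ and has uniformly totally real derivative. Suitably magnified near $f+\eps^2q$, the horizontality equation becomes a small perturbation of the equation $dz=\beta$ on $J^1(\Sigma,\R^n)$. Any such perturbation can be solved by a contraction.

The ingredients have well-known ancestors. Approximating first and correcting afterwards is Nash's scheme \cite{Nash}. The corrugations are an explicit case of Gromov's convex integration \cite[\S2.4]{Gro86}, written without integrals as in \cite{The}; for Legendrian curves, compare \cite{HMW}. The correction uses Gromov's algebraic inverse of the linearized equation \cite{Gro96}. Avoiding the loss of derivatives by means of $(1+\Delta)^{-1}$ is G\"unther's idea for isometric embeddings \cite{Gun,Pet}, and Hodge theory was applied to pullback equations already in \cite{EM}. A zooming argument for fat distributions in dimension $6$ is used, for a different class of submanifolds, in \cite{FPZ}.

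Section \ref{sec:prelim} fixes the terminology and proves the perturbation lemma. Section \ref{sec:general} carries out the construction for an arbitrary distribution. Section \ref{sec:fat} contains the linear algebra of fat distributions, and Section \ref{sec:application} deduces the two theorems.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and second countable, and need not be compact. We put $k=\dim\Sigma$ and assume $\partial\Sigma=\emptyset$; a boundary is dealt with by attaching an open collar. We fix a complete Riemannian metric $g$ on $\Sigma$ and a proper embedding $M\subset\R^n$.

\subsection{The Relation $\relHor$}
Let $\D$ have positive corank. Its \emph{curvature form} $\Omega:\Lambda^2\D\to TM/\D$ is given by $\Omega(X,Y)=-[X,Y]\bmod\D$.

\begin{defn}
A linear map $F:T_x\Sigma\to\D_y$ is \emph{isotropic} if $F^*\Omega=0$. It is \emph{$\Omega$-regular}, or simply \emph{regular}, if
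\[\D_y\to\hom(T_x\Sigma,\,T_yM/\D_y),\qquad w\mapsto\Omega(w,F\,\cdot)\]
is onto. The regular isotropic maps form the relation $\relHor\subset J^1(\Sigma,M)$. A section $F$ of $\relHor$, with base map $f:\Sigma\to M$, is a \emph{formal solution}. It is \emph{holonomic} if $f$ is smooth and $F=df$.
\end{defn}

Regular maps are injective, and the derivative of a horizontal map is isotropic. So the holonomic sections are exactly the derivatives of regular horizontal immersions.

\begin{defn}
The \emph{$C^0$-dense $h$-principle} holds if, for every formal solution $F$ and every open neighborhood $U\subset\Sigma\times M$ of the graph of its base map, $F$ can be joined to a holonomic section through formal solutions \emph{over $U$}, meaning that their base maps have graphs in $U$.
\end{defn}

Call a set $\K\subset\relHor$ \emph{proper} if its part over each compact subset of $\Sigma$ is compact.

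\begin{obs}\label{obs:close}
The derivative of $F\mapsto F^*\Omega$ in a direction $G:T_x\Sigma\to\D_y$ is the form $\Omega(GX,FY)-\Omega(GY,FX)$. If $F$ is regular, then $\Omega(G\,\cdot,F\,\cdot)$ can be any bilinear map, so this derivative is onto. Hence $\relHor$ is a smooth fiber bundle over $\Sigma$, embedded in the vector bundle $J^1(\Sigma,\R^n)$, and it has a fiberwise tubular neighborhood there. Retracting straight segments onto $\relHor$ gives two facts.
\begin{enumerate}
\item Every formal solution over $U$ is homotopic over $U$ to a smooth one.
\item If $\K$ is proper and lies over $U$, there is a positive continuous function $\gamma$ on $\Sigma$ with the following property. Two smooth formal solutions that are pointwise $\gamma$-close, one of which has values in $\K$, are smoothly homotopic over $U$.
\end{enumerate}
\end{obs}

\subsection{A Perturbation Lemma}
Fix $\alpha=1/2$, and let $B_r\subset\R^k$ be the open ball of radius $r$ about $0$. We use the following classical facts.

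\begin{theorem}[{\cite{DN}, \cite[Chapter 6]{Mor}}]\label{thm:elliptic}\leavevmode
\begin{enumerate}
\item Let $P$ be a linear second order system on $B_2$ with $C^{0,\alpha}$ coefficients and uniformly elliptic scalar principal part. Then
\[\|\sigma\|_{C^{2,\alpha}(B_1)}\le C\big(\|P\sigma\|_{C^{0,\alpha}(B_2)}+\|\sigma\|_{C^0(B_2)}\big),\]
where $C$ depends only on the dimensions, the ellipticity and the norms of the coefficients.
\item On a compact Riemannian manifold with smooth, possibly empty, boundary, let $S$ be a smooth positive definite endomorphism of a tensor bundle. For $\theta\in C^{0,\alpha}$, the equation $(\nabla^*\nabla+S)\sigma=\theta$ has a $C^{2,\alpha}$ solution that vanishes on the boundary.
\item A $C^{2,\alpha}$ solution of a smooth nonlinear second order system is smooth if the linearization along it has invertible principal symbol.
\end{enumerate}
\end{theorem}

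Let $h$ be a metric on $\Sigma$. A \emph{$\delta$-flat atlas} is a family of charts $\kappa_p:B_{10}\to\Sigma$, one for each $p\in\Sigma$, such that $\kappa_p(0)=p$ and $\kappa_p^*h$ is $\delta$-close to the Euclidean metric in $C^3$. We denote the coordinates by $v=(v^1,\dots,v^k)$. Put
\[\N=\big\{(x,z,\beta)\;\big|\;z\in\R^n,\ \beta\in\hom(T_x\Sigma,\R^n),\ |z|<1,\ |\beta|_h<1\big\}\subset J^1(\Sigma,\R^n).\]
In this subsection, the norm of a tensor on $\Sigma$ or on $\N$ is the supremum over $p$ of its norms over $B_1$, in the coordinates induced by $\kappa_p$.

\begin{lemma}\label{lemma:perturb}
There is $\delta=\delta(k,n)>0$ with the following property. Suppose that $(\Sigma,h)$ has a $\delta$-flat atlas, and that $\Theta$ is a smooth $\R^n$-valued $1$-form on $\N$ with $\|\Theta\|_{C^3}\le\delta$. Then $\N$ has a smooth section $s=(z,\beta)$ with $\|s\|_{C^1}\le1$ and
\[\beta-dz=s^*\Theta.\]
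\end{lemma}

\begin{proof}
Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian of $h$. The constants $C$ depend only on $k$ and $n$. The changes of chart are isometries between nearly Euclidean metrics, so their derivatives of order at most $4$ are bounded by $C$. In particular, using $B_2$ instead of $B_1$ gives equivalent H\"older norms.

\smallskip\noindent\emph{Step 1: the operator $1+\Delta:C^{2,\alpha}\to C^{0,\alpha}$ on forms has an inverse of norm at most $C$.}
For small $\delta$, the Weitzenb\"ock formula reads $1+\Delta=\nabla^*\nabla+S$ with $S\ge\frac12$. Thus $(1+\Delta)\sigma=\theta$ implies
\[\Delta|\sigma|^2+|\sigma|^2\le2|\theta||\sigma|.\]
If $|\sigma|$ attains its supremum at an interior point, we get $\sup|\sigma|\le2\sup|\theta|$. The same bound holds for every bounded $\sigma$ on $\Sigma$. Indeed, given $t>0$, choose $p$ with $|\sigma(p)|^2>\sup|\sigma|^2-t$. In the chart $\kappa_p$, the function $|\sigma|^2-t|v|^2$ on $\overline B_1$ has an interior maximum. There $|\sigma|^2>\sup|\sigma|^2-t$ and $\Delta|\sigma|^2\ge-Ct$. Now let $t\to0$.

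With Theorem \ref{thm:elliptic}(1), this gives injectivity and the norm estimate. For surjectivity, solve the Dirichlet problem on an exhaustion of $\Sigma$ by compact smooth domains. The solutions are bounded by $2\sup|\theta|$, so by the interior estimate a subsequence converges locally in $C^2$ to a solution in $C^{2,\alpha}$.

\smallskip\noindent\emph{Step 2: a contraction.}
To an $\R^n$-valued $1$-form $\sigma$ and $2$-form $\tau$ associate
\[s=(z,\beta)=(-d^*\sigma,\ \sigma+d^*\tau).\]
Fix $r=r(k,n)>0$ so that, when $\|(\sigma,\tau)\|_{C^{2,\alpha}}\le r$, this is a section of $\N$ with $\|s\|_{C^{1,\alpha}}\le1$. Consider the system
\begin{equation}\label{eqn:system}
(1+\Delta)\sigma=s^*\Theta,\qquad(1+\Delta)\tau=s^*d\Theta.
\end{equation}
The right sides are polynomials of degree at most $2$ in the \emph{first} derivatives of $s$. Their coefficients have the form $a(v,s(v))$ with $\|a\|_{C^2}\le C\delta$. So, as maps from the closed $r$-ball of $C^{2,\alpha}$ to $C^{0,\alpha}$, the right sides have size and Lipschitz constant at most $C\delta$. By Step 1 and the contraction mapping principle, \eqref{eqn:system} has a solution in this ball if $\delta$ is small.

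\smallskip\noindent\emph{Step 3: conclusion.}
The linearization of \eqref{eqn:system} has principal symbol $|\xi|^2\,\mathrm{Id}$, up to an error of norm at most $C\delta|\xi|^2$. Hence $\sigma$ and $\tau$ are smooth. The bounded form $\tau-d\sigma$ satisfies
\[(1+\Delta)(\tau-d\sigma)=s^*d\Theta-d(s^*\Theta)=0,\]
so it vanishes by the bound in Step 1. Therefore $\beta-dz=\sigma+d^*d\sigma+dd^*\sigma=s^*\Theta$.
\end{proof}

\section{The $h$-Principle along an Isotropic Bundle}\label{sec:general}

In this section $\D$ is any distribution of positive corank, and $F$ is a smooth formal solution with base map $f$.

\begin{defn}\label{defn:admissible}
A subbundle $E\subset f^*\D$, defined over an open subset of $\Sigma$, is \emph{admissible} if $\Omega|_E=0$ and one of the following holds.
\begin{enumerate}
\item[(a)] $E$ has rank $2k$ and a smooth complex structure $J$, defined up to sign. A map $T_x\Sigma\to E_x$ is regular exactly when its complex linear extension $T_x\Sigma\otimes\C\to E_x$ is invertible.
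\item[(b)] $E$ has rank $k+1$, and every injective map $T_x\Sigma\to E_x$ is regular.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:general}
Let $\Sigma$ be the union of open sets $\Sigma_0$ and $\Sigma_1$. Suppose that $F$ is holonomic on $\Sigma_0$, and takes values in an admissible bundle $E$ on $\Sigma_1$. Then, for every open neighborhood $U$ of the graph of $f$, there is a smooth homotopy of formal solutions over $U$ from $F$ to a holonomic one.
\end{theorem}

Fix a smooth $\chi:\Sigma\to[0,1]$ with $\supp\chi\subset\Sigma_0$ and $\supp(1-\chi)\subset\Sigma_1$. Theorem \ref{thm:A} needs only case (a), with $\Sigma_0=\emptyset$ and $\chi=0$. Conditions (a) and (b) enter only through the next lemma.

\begin{lemma}\label{lemma:split}
Given a regular map $A:T_x\Sigma\to E_x$ and $\ell\in T_x^*\Sigma$, there is a splitting $E_x=E_1\oplus E_2$ such that $A+\ell\otimes e$ is regular for every $e\in E_1\cup E_2$. Over a ball in $\Sigma_1$, the splitting can be chosen to depend smoothly on $(x,A,\ell)$.
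\end{lemma}

\begin{proof}
(a) Choose the sign of $J$, and put $E_1=(1+J)\im A$ and $E_2=(1-J)\im A$. For $e=(1\pm J)AX$, the complex determinant of $A^{-1}(A+\ell\otimes e)$ is $1+(1\pm i)\ell(X)$. It is nonzero because $\ell(X)$ is real.

(b) Choose orientations, and let $\nu$ be the positive unit normal to $\im A$ in $E_x\subset\R^n$. Put $E_1=\im(A+\ell\otimes\nu)$ and $E_2=\R\nu$. For $e\in E_2$ injectivity is clear. Let $e=AX+\ell(X)\nu$, and suppose $AY+\ell(Y)e=0$. Then $Y=-\ell(Y)X$ and $\ell(Y)\ell(X)=0$. Hence $\ell(Y)=0$, and so $Y=0$.
\end{proof}

\subsection{The Scales}
If $\Sigma$ is compact, our small parameter $\eps$ may be taken constant. In general, fix a locally finite partition of unity $\{\varphi_i\}$ with compact supports, and let $\eps=\sum\eps_i\varphi_i$ with constants $0<\eps_i\le1$. Each derivative of $\eps$ is then locally bounded, independently of the $\eps_i$. The phrase \emph{for small $\eps$} means that each $\eps_i$ is small enough. In this way $\eps$ can be made smaller than any given positive continuous function. Put
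\[\rho=\eps^6+\chi\eps^2,\qquad h=\rho^{-2}g,\qquad\kappa_p(v)=\exp^g_p\big(\rho(p)v\big),\]
where $(T_p\Sigma,g)$ is identified with $\R^k$ by any isometry. For small $\eps$, each $\kappa_p$ is a chart on $B_{10}$.

A family of tensors on $\Sigma$ or on $\N$, indexed by small $\eps$, is said to be $O(\eps^m)$ if, for every $r$, its $C^r$ norm in the chart $\kappa_p$ is at most $C_r(p)\,\eps(p)^m$. Here $C_r$ is a locally bounded function on $\Sigma$ that does not depend on $\eps$. Thus a family that is $O(\eps)$ has $C^3$ norm at most $\delta$ in \emph{all} charts, once $\eps$ is small.

Each derivative in the chart $\kappa_p$ brings a factor $\rho(p)\le2\eps(p)^2$. Hence $d\eps=O(\eps^2)$, and $d\varphi=O(\eps^2)$ for every fixed smooth function $\varphi$. Since $|d\rho|_g\le C\eps$ locally, we also have
\[\frac{\eps\circ\kappa_p}{\eps(p)}=1+O(\eps),\qquad\frac{\rho\circ\kappa_p}{\rho(p)}=1+O(\eps),\qquad\kappa_p^*h=\sum_l(dv^l)^2+O(\eps).\]
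So the atlas is $\delta$-flat for small $\eps$, the changes of chart are $O(1)$, and $F/\rho$ and $df/\rho$ are $O(1)$. As $\chi\,df=\chi F$, multiplying $df/\rho$ by $\rho$ gives
\begin{equation}\label{eqn:df}
df=\eps^2\chi F/\rho+O(\eps^6).
\end{equation}

\subsection{Corrugation}
Call a family $A$ of formal solutions with base map $f$ \emph{uniform} if $A=O(1)$ and $\rho A$ takes values in a proper set $\K\subset\relHor$ independent of $\eps$. For example, $F/\rho$ is uniform. We regard a section $q$ of $E$ as an $\R^n$-valued function, and write $\nabla q$ for the orthogonal projection of $dq$ onto $E$.

\begin{prop}\label{prop:corrugation}
For small $\eps$ there is a section $q=O(1)$ of $E$, supported in $\supp(1-\chi)$, such that
\[A=\chi F/\rho+\nabla q\]
is a uniform family of formal solutions. Each $A$ is homotopic to $F$ through formal solutions with base map $f$.
\end{prop}

\begin{proof}
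Choose a maximal $1$-separated set $P\subset(\Sigma,h)$. The sets $\kappa_p(B_2)$, $p\in P$, cover $\Sigma$. If $\kappa_{p'}(B_3)$ meets $\kappa_p(B_3)$, then $p'\in\kappa_p(B_8)$, and this set contains at most $m=m(k)$ points of $P$. We can therefore color $P$ with $m$ colors so that sets $\kappa_p(B_3)$ of the same color are disjoint. Transplanting one bump function to each chart and normalizing, we get a partition of unity $\psi_p=O(1)$ subordinate to these sets. For small $\eps$, every chart that meets $\supp(1-\chi)$ lies in $\Sigma_1$. Write
\begin{equation}\label{eqn:terms}
(1-\chi)F/\rho=\sum_{p\in P}\sum_{l=1}^k dv^l\otimes e_{p,l},\qquad e_{p,l}=\psi_p(1-\chi)F(\partial/\partial v^l)/\rho=O(1),
\end{equation}
each term being expressed in its own chart. Sorted by color and by $l$, the terms fall into $mk$ groups. Terms in the same group have disjoint supports.

We remove the groups one at a time. Throughout, we keep $q=O(1)$, and we keep
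\[A=\chi F/\rho+\nabla q+\big(\text{the terms of \eqref{eqn:terms} not yet removed}\big)\]
uniform and homotopic to $F$. At the start $q=0$ and $A=F/\rho$.

Fix smooth $1$-periodic functions $\eta_1,\eta_2$ with mean $1$ and disjoint supports, and let $H_a$ be a periodic primitive of $1-\eta_a$. Consider a term $dv^l\otimes e$ of the current group, in the chart $\kappa_p$. Split $e=e_1+e_2$ by Lemma \ref{lemma:split}, applied to $A$ and $\ell=dv^l$. Since $A$ is uniform, $e_1$ and $e_2$ are $O(1)$; they vanish where $e$ does. Remove the term, and add
\[\frac1N\big(H_1(Nv^l)\,e_1+H_2(Nv^l)\,e_2\big)\]
to $q$. This changes $A$ into
\[A'=A-dv^l\otimes\sum_{a=1}^2\eta_a(Nv^l)\,e_a+\frac1N\sum_{a=1}^2H_a(Nv^l)\,\nabla e_a.\]
At each point at most one $\eta_a$ is nonzero. So the maps $A-t\,dv^l\otimes\sum\eta_ae_a$, $0\le t\le1$, are regular by Lemma \ref{lemma:split}. Read in the chart, and for $p$ in a compact set, they stay in a compact set of regular maps that depends on neither $\eps$ nor $N$. The last term of $A'$ has size at most $C(p)/N$.

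We may thus choose $N=N(p)$, locally bounded in $p$ and independent of $\eps$, so that the whole segment from $A$ to $A'$ stays in a slightly larger compact set of regular maps. Where $A'\ne A$ these maps take values in $E$, so they are isotropic. The new $q$ and $A'$ are $O(1)$, because $N$ does not depend on $\eps$. Treating all terms of the group at once completes the step. After $mk$ steps no term is left.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $L_y$ be the orthogonal complement of $\D_y$ in $T_yM$, which we identify with $T_yM/\D_y$. Orthogonal projection $TM\to L$ is an $\R^n$-valued $1$-form on $M$. Pull it back by the nearest point retraction $\pi$, to get a form $\lambda$ on a tubular neighborhood of $M$ in $\R^n$. For $y\in M$, the map $\lambda_y$ is the orthogonal projection $\R^n\to L_y$, and $d\lambda|_\D=\Omega$. For $x\in\Sigma$ and $X,Y\in\R^n$ put
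\[\Pi=\lambda_{f(x)},\qquad b(X,Y)=\Pi\,(\partial_X\lambda)_{f(x)}(Y),\qquad\omega(X,Y)=b(X,Y)-b(Y,X).\]
These depend smoothly on $x$, and not on $\eps$. On $\D_{f(x)}$ we have $\omega=\Omega$.

Take $q$ and $A$ from Proposition \ref{prop:corrugation}. The projection onto $E$ is a fixed smooth function on $\Sigma_1$, so
\begin{equation}\label{eqn:dq}
dq=\nabla q+O(\eps^2).
\end{equation}

\smallskip\noindent\emph{Step 1: a map from $\N$ to $\R^n$.}
For $(x,z,\beta)\in\N$, let $w\in\D_{f(x)}$ be the solution of least norm of
\[\omega(w,A\,\cdot)=-\Pi\beta.\]
It exists and is smooth on $\N$ because $A$ is regular, and $w=O(1)$ because $A$ is uniform. Define
\[Q=\eps^2q,\qquad W=\eps^3w,\qquad Z=\eps^5\Pi z-\tfrac12b(Q,Q)-b(Q,W),\]
and let $\Psi=f+Q+W+Z:\N\to\R^n$. For small $\eps$ its image lies in the tubular neighborhood. Regarding $\beta$ as the tautological $1$-form on $\N$, we claim that
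\begin{equation}\label{eqn:key}
\Pi\,\Psi^*\lambda=\eps^5\,\Pi(dz-\beta)+O(\eps^6).
\end{equation}

Write $\equiv$ for equality modulo $O(\eps^6)$, and put $Y=Q+W$. The terms $df$ and $Y$ are $O(\eps^2)$, while $Z$ is $O(\eps^4)$. Taylor's formula gives $\Pi\lambda_\Psi=\Pi+b(Y,\cdot)+O(\eps^4)$, and so
\[\Pi\,\Psi^*\lambda\equiv\Pi\,df+\Pi\,dY+b(Y,df)+b(Y,dY)+\Pi\,dZ.\]
Differentiating $\lambda_f(Y)=0$ gives $\Pi\,dY=-b(df,Y)$. By \eqref{eqn:df}, together with $\Pi F=0$ and $\omega(q,F\,\cdot)=0$, the first three terms therefore add up to
\[\Pi\,df+\omega(Y,df)\equiv\eps^5\,\omega(w,\chi F/\rho).\]
For the last two terms, note that $b(W,dW)\equiv0$ and that $d\eps$, $d\Pi$ and $db$ are $O(\eps^2)$. Thus
\begin{align*}
b(Y,dY)&\equiv b(Q,dQ)+b(Q,dW)+b(W,dQ),\\
\Pi\,dZ&\equiv\eps^5\Pi\,dz-\tfrac12b(dQ,Q)-\tfrac12b(Q,dQ)-b(dQ,W)-b(Q,dW),
\end{align*}
and their sum is $\eps^5\Pi\,dz+\tfrac12\omega(Q,dQ)+\omega(W,dQ)$. By \eqref{eqn:dq} and the isotropy of $E$,
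\[\omega(Q,dQ)=\eps^4\omega(q,dq)\equiv0,\qquad\omega(W,dQ)\equiv\eps^5\omega(w,\nabla q).\]
Altogether $\Pi\,\Psi^*\lambda\equiv\eps^5\big(\Pi\,dz+\omega(w,A\,\cdot)\big)$, which is \eqref{eqn:key}.

\smallskip\noindent\emph{Step 2: the horizontal map.}
By \eqref{eqn:key}, the form
\[\Theta=\eps^{-5}\,\Pi\,\Psi^*\lambda-\Pi(dz-\beta)\]
is $O(\eps)$, and $\Pi\Theta=\Theta$. For small $\eps$, Lemma \ref{lemma:perturb} gives a smooth section $s$ of $\N$ with $\beta-dz=s^*\Theta$. Put $u=\pi\circ\Psi\circ s:\Sigma\to M$. Since $\pi^*\lambda=\lambda$,
\[\eps^{-5}\,\Pi\,u^*\lambda=s^*\Theta-\Pi\,s^*\Theta=0.\]
At $x$, the form $u^*\lambda$ has values in $L_{u(x)}$. For small $\eps$ the point $u(x)$ is close to $f(x)$, so $\Pi$ is injective on $L_{u(x)}$. Hence $u^*\lambda=0$, that is, $u$ is horizontal.

\smallskip\noindent\emph{Step 3: the homotopy.}
By \eqref{eqn:df} and \eqref{eqn:dq}, $d(\pi\circ\Psi)=\eps^2A+O(\eps^3)$. As $\|s\|_{C^1}\le1$, and $|\cdot|_h=\rho\,|\cdot|_g$ on $1$-forms, we get the pointwise bounds
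\[|u-f|\le C\eps^2,\qquad\big|\eps^{-2}\rho\,du-\rho A\big|_g\le C\eps,\]
with $C$ locally bounded and independent of $\eps$. Now $\rho A$ takes values in a fixed proper set $\K$, which we may take to lie over the graph of $f$. Regularity is an open condition, so $du$ is regular for small $\eps$. By Observation \ref{obs:close}(2), the formal solutions $\rho A$ and $\eps^{-2}\rho\,du$ are then homotopic over $U$, once $\eps$ is small. Multiplication by positive functions preserves formal solutions, so we have homotopies over $U$
\[F\ \sim\ A\ \sim\ \rho A\ \sim\ \eps^{-2}\rho\,du\ \sim\ du.\]
Their concatenation is smooth after a reparametrization of time. \qed

\section{Linear Algebra of Fat Distributions}\label{sec:fat}

\subsection{Degree $2$ Fat Distributions}
Let $\D$ be fat of corank $2$, and let $\omega^1,\omega^2$ be the components of $\Omega$ in a local frame of $TM/\D$. Define an automorphism $T$ of $\D$ by $\omega^2(X,Y)=\omega^1(X,TY)$.

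\begin{defn}[\cite{BD}]\label{defn:degree}
$\D$ has \emph{degree $2$} if the minimal polynomial of $T$ is quadratic at every point.
\end{defn}

In dimension $6$ the following complex structure appears in \cite{CE}. The description of regularity is equivalent to the one in \cite[\S4]{BD}.

\begin{lemma}\label{lemma:complex}
A degree $2$ fat distribution has a smooth complex structure $J$, defined up to sign, for which $\Omega$ is a complex symplectic form under a suitable local identification $TM/\D\cong\C$. A map $T_x\Sigma\to\D_y$ is regular exactly when it sends a basis to $\C$-independent vectors.
\end{lemma}

\begin{proof}
For real $t$ the form $\omega^2-t\omega^1$ is nondegenerate, so $T$ has no real eigenvalue. Hence $(T-a)^2=-c^2$ with $c>0$, where $a=\operatorname{tr}T/\rk\D$ and $c$ are smooth. Put $J=(T-a)/c$. Skew symmetry of $\omega^1$ and $\omega^2$ gives $\omega^1(JX,Y)=\omega^1(X,JY)$. Therefore
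\[\omega_\C(X,Y)=\omega^1(X,Y)-i\,\omega^1(X,JY)\]
is complex bilinear, skew and nondegenerate. Its real and imaginary parts span the same plane as $\omega^1$ and $\omega^2$, which gives the identification.

In any other frame, the components of $\Omega$ are $\operatorname{Re}(c_1\omega_\C)$ and $\operatorname{Re}(c_2\omega_\C)$ with $c_2/c_1\notin\R$. Then $T$ is multiplication by $c_2/c_1$, and the construction returns $\pm J$. Finally, $w\mapsto(\omega_\C(w,X_j))_{j\le k}$ maps onto $\C^k$ exactly when $X_1,\dots,X_k$ are $\C$-independent.
\end{proof}

\subsection{Quaternionic Contact Structures}
A distribution of corank $3$ is \emph{quaternionic contact} if locally it has a metric and endomorphisms $J_1,J_2,J_3$ satisfying the quaternion relations, such that the components of $\Omega$ in some frame are $\langle J_i\,\cdot,\cdot\rangle$. The next observation is due to Pansu \cite{Pan}.

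\begin{lemma}\label{lemma:quat}
For a quaternionic contact structure, every injective isotropic map is regular.
\end{lemma}

\begin{proof}
Let $V$ be the image. Isotropy says that $J_iV\perp V$ for each $i$. The $J_i$ are skew, so the quaternion relations show that $J_1V$, $J_2V$ and $J_3V$ are mutually orthogonal. Hence, for a basis $X_j$ of $V$, the functionals $\langle J_i\,\cdot,X_j\rangle$ are independent.
\end{proof}

\section{$h$-Principle and Existence of Horizontal Immersions}\label{sec:application}

For a subspace $V\subset\D_y$, write $V^\Omega=\{w\in\D_y\mid\Omega(w,V)=0\}$.

\subsection{Immersions into Degree $2$ Fat Distributions}

\begin{theorem}\label{thm:hDeg2}
If $\D$ is fat of degree $2$ and $\rk\D\ge4k$, then $\relHor$ satisfies the $C^0$-dense $h$-principle.
\end{theorem}

\begin{proof}
Let $F$ be a formal solution, which we may assume smooth by Observation \ref{obs:close}(1). By Lemma \ref{lemma:complex}, $E=\im F+J\im F$ is a bundle of rank $2k$ over all of $\Sigma$. It is isotropic because $\Omega$ is complex bilinear, and it satisfies Definition \ref{defn:admissible}(a). Apply Theorem \ref{thm:general} with $\Sigma_0=\emptyset$ and $\Sigma_1=\Sigma$.
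\end{proof}

The inequality was not used. When it fails, there is no isotropic subspace of dimension $2k$, and $\relHor$ is empty.

\subsection{Immersions into Quaternionic Contact Manifolds}

\begin{theorem}\label{thm:hQuat}
If $\D$ is quaternionic contact and $\rk\D\ge4k+4$, then $\relHor$ satisfies the $C^0$-dense $h$-principle.
\end{theorem}

\begin{proof}
Triangulate $\Sigma$. For $0\le j\le k$, let $G_j$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. Each $G_j$ is a disjoint union of contractible open sets, and together they cover $\Sigma$. Choose closed sets $C_j\subset G_j$ that still cover.

Suppose inductively that $F$ is a smooth formal solution over $U$, holonomic on an open set $\Sigma_0\supset C_0\cup\dots\cup C_{j-1}$. For $j=0$ take $\Sigma_0=\emptyset$. Put $V=\im F$. The bundle $V^\Omega/V$ has rank $\rk\D-4k>0$, so over $G_j$ it contains a line subbundle. Its preimage $E\subset V^\Omega$ is isotropic, and satisfies Definition \ref{defn:admissible}(b) by Lemma \ref{lemma:quat}.

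Theorem \ref{thm:general}, applied to the manifold $\Sigma_0\cup G_j$, gives a homotopy $F_t$ there. Choose a smooth $\mu:\Sigma\to[0,1]$ with support in $\Sigma_0\cup G_j$, equal to $1$ near $C_0\cup\dots\cup C_j$. Then $x\mapsto F_{t\mu(x)}(x)$ extends by $F$ to a homotopy over $U$ on all of $\Sigma$. Its end is holonomic near $C_0\cup\dots\cup C_j$. The step $j=k$ finishes the proof.
\end{proof}

\subsection{Existence}
It remains to find formal solutions. We follow the obstruction argument of \cite[\S5]{BD}, treating the two cases together.

\begin{theorem}\label{thm:existence}
In the situation of Theorem \ref{thm:hDeg2} or Theorem \ref{thm:hQuat}, assume also that $\rk\D\ge5k-3$. Then every neighborhood of the graph of a continuous map $f:\Sigma\to M$ contains the graph of a regular horizontal immersion homotopic to $f$.
\end{theorem}

\begin{proof}
Let $R(j)$ be the space of regular isotropic $j$-frames in $\D_y$, so that $R(0)$ is a point. Let $j<k$, and let $V$ be the span of a frame in $R(j)$. By Lemmas \ref{lemma:complex} and \ref{lemma:quat}, the vectors that extend this frame to an element of $R(j+1)$ form the set
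\begin{itemize}
\item $V^\Omega\setminus(V+JV)$ in degree $2$, where the two spaces have dimensions $\rk\D-2j$ and $2j$;
\item $V^\Omega\setminus V$ in the quaternionic case, where they have dimensions $\rk\D-3j$ and $j$.
\end{itemize}
In both cases $R(j+1)$ is the complement of a subbundle of codimension $\rk\D-4j$ in a vector bundle over $R(j)$. Its fibers are homotopy equivalent to spheres of dimension $\rk\D-4j-1\ge\rk\D-4k+3$. Hence $R(k)$ is nonempty and $(\rk\D-4k+2)$-connected. By hypothesis, it is therefore $(k-1)$-connected.

Formal solutions with base map $f$ are the sections of a bundle over $\Sigma$ with fiber $R(k)$. It is locally trivial, since $\D$ has local complex symplectic frames in the first case and quaternionic orthonormal frames in the second. As $\dim\Sigma=k$, this bundle has a section. The $C^0$-dense $h$-principle now gives the immersion.
\end{proof}

Theorems \ref{thm:hDeg2} and \ref{thm:existence} prove Theorem \ref{thm:A}. Lemma \ref{lemma:quat} and Theorems \ref{thm:hQuat} and \ref{thm:existence} prove Theorem \ref{thm:B}.

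\end{document}
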